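# Without Convexity, Taxes Are Optimal Only up to a Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimization of social cost in atomic congestion games with arbitrary positive resource costs. For non-decreasing semi-convex costs, Paccagnan and Gairing found the best polynomial-time approximation ratio and showed that load-dependent taxes attain it. We remove both hypotheses and prove three results.

First, for every resource cost the approximation threshold is exactly a correlation gap. Second, efficiently computed load-dependent taxes have a price of anarchy within an absolute constant of this threshold. These taxes are non-negative whenever the total cost of each resource is non-decreasing, and the constant is 2 for non-decreasing resource costs. Third, the constant cannot be 1. For the cost $\min\{x,2\}$ there is a game in which every load-dependent tax leaves a coarse correlated equilibrium that is worse than the threshold.

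## 1. Introduction

In the congestion games of Rosenthal (1973), agents select sets of resources, and the cost of a resource depends on its number of users. A planner who wants a low social cost can either compute an allocation and impose it, or post taxes and let the agents choose.

Paccagnan and Gairing (2024), henceforth PG, proved that these two options have the same worst-case power if every resource cost $\ell$ is non-decreasing and *semi-convex*, meaning that $x\ell(x)$ is convex. In both cases the best ratio attainable in polynomial time is, up to an arbitrarily small error,

$$\rho_\ell=\sup_{x\in\mathbb N}\frac{\mathbb E_{P\sim \mathrm{Poi}(x)}[P\ell(P)]}{x\ell(x)}.$$

Their hypothesis excludes capped delays, step tariffs and start-up costs. This raises a question: *do taxes achieve optimal approximation for all resource costs?* Our answer is as follows.

> *For every class of resource costs, load-dependent taxes match the best polynomial-time algorithm up to an absolute constant. Without semi-convexity, they need not match it exactly.*

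### Significance and comparison with existing results

The closest results are those of PG and their extension to weighted games by Fischer, Gairing and Paccagnan (2023). Both assume monotonicity and semi-convexity. Beyond that class, $\rho_\ell$ can underestimate the threshold by an unbounded factor, even for non-decreasing costs. To our knowledge, neither the threshold for general resource costs nor taxes within a constant of it have been published.

Identifying the threshold takes a short extension of existing reductions. Most of our work concerns the taxes.

### 1.1 Model and taxation mechanisms

A game has agents $[N]$, resources $\mathcal R$, explicitly listed action sets $\mathcal A_i\subseteq 2^{\mathcal R}$, and resource costs $\ell_r:\mathbb N\to\mathbb R_{>0}$. The *total cost* of resource $r$ is $c_r(x)=x\ell_r(x)$, with $c_r(0)=0$. If $S_r$ is the set of users of $r$ in an allocation $a$, then

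$$\mathrm{SC}(a)=\sum_r c_r(|S_r|).$$

MinSC is the problem of minimizing SC, and OPT is its value. In algorithmic statements, $\ell_r(1),\dots,\ell_r(N)$ are rational and part of the input.

**Taxes.** An *anonymous* tax charges $\tau_r(x)\in\mathbb R$ to each user of $r$ at load $x$. Agent $i$ then perceives the cost $C_i(a)=\sum_{r\in a_i}f_r(|S_r|)$, where $f_r=\ell_r+\tau_r$. The taxes of PG are the non-negative anonymous ones.

A *fair* tax may depend on the agent and on the set of users, provided that exchanging two agents with the same action set leaves the taxed game unchanged. This is the fairness notion of Fischer et al.

**Equilibria.** For a mixed action $y_i$, let

$$\mathrm{Reg}_i(a;y_i)=C_i(a)-\mathbb E_{a_i'\sim y_i}C_i(a_i',a_{-i}).$$

A distribution over allocations is a *coarse correlated equilibrium* (CCE) if every such regret has non-positive expectation. The *price of anarchy* is the largest expected social cost of a CCE, divided by OPT. Upper bounds on it also cover correlated, mixed and pure equilibria. As in PG, taxes do not count towards the social cost.

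**Notation.** For $y\in[0,1]^n$, let $X$ be a sum of independent Bernoulli variables with means $y_i$. We write

$$F(y)=\mathbb E\,c(X),\qquad V(y)=\sum_i y_i(1-y_i),\qquad p(v)=\mathbb E\,c(\mathrm{Poi}(v)),$$

adding a subscript $r$ when $c=c_r$. The *marginals* of a random set $T$ are the numbers $\Pr(i\in T)$. For a mixed profile $y$, we let $y_{ir}$ be the probability that $i$ uses $r$, and put $y_r=(y_{ir})_i$. The symbols $\lesssim$, $\gtrsim$ and $O(\cdot)$ hide absolute constants only.

### 1.2 Our contributions

**The approximation threshold.** Define the correlation gap

$$\kappa_\ell=\sup_T\frac{F(\text{marginals of }T)}{\mathbb E\,c(|T|)}\in[1,\infty], \tag{1}$$

where $T$ ranges over random subsets of finite sets that are not almost surely empty. For a given game put $\kappa=\max_r\kappa_{\ell_r}$. In upper bounds we assume $\kappa<\infty$.

**Theorem 1.** *Let $\ell:\mathbb N\to\mathbb R_{>0}$ be arbitrary. For every $1\le\gamma<\kappa_\ell$, it is NP-hard to approximate MinSC within $\gamma$ on games in which all resources have cost $\ell$. Conversely, a deterministic polynomial-time algorithm finds, in every game, an allocation of cost at most $\kappa\,\mathrm{OPT}$.*

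The next statement compares this factor with that of PG.

**Proposition 1.**

- *(a) Always $\kappa_\ell\ge\rho_\ell$. Equality holds if $\ell$ is non-decreasing and semi-convex.*
- *(b) For all $M>1$ and $\varepsilon>0$, some non-decreasing $\ell$ has $\rho_\ell\le1+\varepsilon$ and $\kappa_\ell\ge M-\varepsilon$.*
- *(c) If $\ell(x)=\min\{x,2\}$, then $\kappa_\ell=\rho_\ell=2-1/e$.*

**Taxes are optimal up to a constant.** The following is our main positive result.

**Theorem 2.** *There is an absolute constant $K$ such that the following can be computed in polynomial time.*

- *(a) For every game, anonymous taxes with price of anarchy at most $K\kappa$. They are non-negative if every $c_r$ is non-decreasing.*
- *(b) If every $\ell_r$ is non-decreasing, non-negative anonymous taxes with price of anarchy at most $2\kappa$.*
- *(c) For every game, fair taxes, evaluable in polynomial time, with price of anarchy at most $\kappa$. They are non-negative if every $c_r$ is strictly increasing.*

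*In each case the taxed game has a pure Nash equilibrium.*

Like PG, we compare an equilibrium with a fractional solution. Their perceived costs are non-decreasing, which allows them to discard the overlap between the two. For general costs this overlap must be controlled. In part (a) we do so by spreading the fractional solution among the agents without raising the expected loads.

**The constant cannot be one.** The loss is real, even for a planner with unlimited computing power.

**Theorem 3.** *Let $\ell(x)=\min\{x,2\}$. There are $\delta>0$ and a game in which all resources have cost $\ell$, such that every anonymous tax, of any sign, has price of anarchy at least $\kappa_\ell+\delta$.*

The guarantee of PG includes CCE, so it fails for non-decreasing costs even after $\rho_\ell$ is replaced by the correct threshold. The monotonicity condition for non-negative taxes in Theorem 2(a) cannot be dropped either.

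**Proposition 2.** *For every integer $M\ge2$ there are a cost $\ell$ with $\kappa_\ell=O(M)$ and a game with this cost in which, under any non-negative tax, every equilibrium costs $(M^2/2)\,\mathrm{OPT}$.*

### 1.3 Related work

**Computational lower bounds.** Meyers and Schulz (2012) proved inapproximability for several broad classes of costs. Our reduction follows Feige (1998), Dudycz et al. (2020), Barman et al. (2021) and PG, with an arbitrary random set in place of an exact cover. Quantity (1) is a variant of the correlation gap of Agrawal et al. (2012). Husić et al. (2022) related correlation gaps to Poisson ratios for concave coverage.

**Taxation mechanisms.** Caragiannis et al. (2010) and Bilò and Vinci (2019) designed taxes for linear and polynomial costs. Paccagnan et al. (2021) optimized taxes that use only local information. Our upper bounds are smoothness arguments (Roughgarden 2015), and the recursion used by PG is the Stein–Chen equation of Poisson approximation. The fair taxes use Owen's (1972) diagonal formula with a shifted base point. A related potential appears in Filmus and Ward (2014). Theorem 3 uses equilibrium duality in the manner of Hart and Schmeidler (1989) and Nadav and Roughgarden (2010).

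**Approximation algorithms.** We use the configuration relaxation and independent rounding of Makarychev and Sviridenko (2018). Fischer et al. used this relaxation for tax design. Non-convex costs have been treated in special settings, including polymatroids (Harks et al. 2016) and start-up plus polynomial costs (Emek et al. 2020).

### 1.4 Roadmap

Sections 2, 3 and 4 prove Theorems 1, 2 and 3. Section 5 lists what remains open. The appendix proves the two propositions and the technical lemmas.

## 2. NP-hardness and a matching algorithm

### 2.1 Background tools

A label cover instance is a bipartite graph with right vertex set $R$ and right degree $h$. Each edge $(i,u)$ carries a map $\pi_{iu}$ from a left alphabet to $[\beta]$. A labeling of the left vertices thus sends $h$ values to each right vertex.

We use the following result (Feige 1998; Dudycz et al. 2020; PG, Proposition 1). For every $h\ge2$, every $\delta>0$ and every sufficiently large constant $\beta$, it is NP-hard to distinguish between two cases.

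- **YES:** Some labeling makes the $h$ values equal at every right vertex.
- **NO:** Under every labeling, the $h$ values are pairwise distinct at a fraction at least $1-\delta$ of the right vertices.

### 2.2 Reduction

Fix $1\le\gamma<\kappa_\ell$. Choose a random set $T\subseteq[h]$ with marginals $y$ and cost $w=\mathbb E\,c(|T|)$ such that $F(y)>\gamma w$. Necessarily $h\ge2$. By continuity we may assume that its law is rational, so $T=T_\omega$ for $\omega$ uniform on a finite set $\Omega$. Choose $\delta>0$ with $(1-\delta)F(y)>\gamma w$.

The agents are the left vertices, and the resource set is $R\times\Omega^\beta$. Number the neighbors of each right vertex from $1$ to $h$. Agent $i$ has one action per label $l$. If $i$ is the $j$-th neighbor of $u$, this action contains $(u,\omega_1,\dots,\omega_\beta)$ exactly when

$$j\in T_{\omega_k},\qquad\text{where } k=\pi_{iu}(l).$$

It contains no resources of non-adjacent right vertices. The game has polynomial size.

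### 2.3 Proof of Theorem 1

**Completeness.** Suppose the values at $u$ coincide. Then the load of a uniformly random resource of $u$ is distributed as $|T|$. In the YES case, therefore, $\mathrm{OPT}\le|R||\Omega|^\beta w$.

**Soundness.** Suppose the values at $u$ are distinct. Then the neighbors of $u$ read independent coordinates, so the average cost of a resource of $u$ is $F(y)$. In the NO case, therefore, $\mathrm{OPT}\ge(1-\delta)|R||\Omega|^\beta F(y)$. The gap exceeds $\gamma$.

**Algorithm.** Consider the following linear program over mixed profiles $y$ and distributions $\mu_r$ on subsets of $[N]$:

$$\min\ \sum_r\mathbb E_{T\sim\mu_r}c_r(|T|)\quad\text{subject to: }\mu_r\text{ has marginals }y_r\text{ for all }r. \tag{2}$$

Separating its dual amounts to minimizing $c_r(|S|)$ minus a linear function of $\mathbf 1_S$. For each cardinality this is done by sorting. Hence (2) can be solved exactly in polynomial time (Grötschel et al. 1988).

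From now on, $y^*$ is an optimal profile of (2) and $w_r$ is the contribution of $r$ to the objective. We put $v_r=\sum_i y^*_{ir}$ and $W=\sum_r w_r\le\mathrm{OPT}$. By (1),

$$\sum_r F_r(y_r^*)\le\kappa W. \tag{3}$$

The left side is the expected social cost when the agents draw their actions independently from $y^*$. Each $F_r$ can be evaluated by dynamic programming, so the method of conditional expectations finds an allocation of cost at most $\kappa W$. ∎

## 3. Taxes achieve optimal approximation up to a constant

We may assume $W>0$. Otherwise every agent has the empty action, which is strictly dominant without taxes.

The first lemma extracts from (1) the two estimates we need.

**Lemma 1.** *Let $T$ have marginals $y$, mean size $v>0$ and cost $w=\mathbb E\,c(|T|)$. Then $p(v)\le\kappa_\ell w$. Moreover, for every $\sigma^2\in[V(y),v)$ there is a vector $y'$ with sum $v$, $V(y')=\sigma^2$ and $F(y')\le\kappa_\ell w$.*

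*Proof.* Enlarge the ground set to $[n]$. With probability $\theta$, replace $T$ by a uniformly random subset of $[n]$ of the same size. This preserves $v$ and $w$, so the new marginals $y'$ satisfy $F(y')\le\kappa_\ell w$.

As $\theta$ goes from $0$ to $1$, $V(y')$ moves continuously from $V(y)$ to $v(1-v/n)$. Taking $n$ large gives the second claim. At $\theta=1$ we have $F(y')=\mathbb E\,c(\mathrm{Bin}(n,v/n))$, and Fatou's lemma gives the first. ∎

For $y\in[0,1]^N$ and $S\subseteq[N]$, let

$$y(S)=\sum_{i\in S}y_i,\qquad D(S)=|S|-y(S),\qquad U(S)=\sum_{i\notin S}y_i.$$

Write $D_r,U_r$ when $y=y_r$. Under anonymous taxes,

$$\sum_i\mathrm{Reg}_i(a;y_i)=\sum_r\big[D_r(S_r)f_r(|S_r|)-U_r(S_r)f_r(|S_r|+1)\big]. \tag{4}$$

The values $f_r(0)$ and $f_r(N+1)$ occur here only with coefficient zero.

### 3.1 Arbitrary costs: proof of Theorem 2(a)

Call a random set $S$ *$y$-balanced* if

$$\mathbb E\big[D(S);\,|S|=x+1\big]=\mathbb E\big[U(S);\,|S|=x\big]\qquad\text{for all }x\ge0,$$

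and *$y$-sub-balanced* if "$\le$" holds for all $x$. Since $D-U=|S|-\sum_i y_i$, summing over $x$ gives $\mathbb E|S|=\sum_i y_i$ in the first case and $\mathbb E|S|\le\sum_i y_i$ in the second. Put

$$d(y,z)=\sum_i\big[y_i(1-z_i)+z_i(1-y_i)\big]=V(y)+V(z)+\|y-z\|_2^2.$$

The key estimate, proved in Appendix A.2, is the following.

**Lemma 2.** *Let $S,T\subseteq[N]$ be random sets with marginals $z$ and $y^*$, and let $y\in[0,1]^N$. Assume one of the following:*

- *(B) $S$ is $y$-balanced and $\sum_i y_i=\sum_i y_i^*$;*
- *(M) $c$ is non-decreasing, $S$ is $y$-sub-balanced and $\sum_i y_i\le\sum_i y_i^*$.*

*Then*
$$\mathbb E\,c(|S|)\lesssim\kappa_\ell\,\mathbb E\,c(|T|)\cdot\frac{1+d(y,z)+d(y,y^*)}{1+V(y)}.$$

We say that a game is in case (M) if every $c_r$ is non-decreasing, and in case (B) otherwise. Let $Y$ be the polytope of mixed profiles whose expected load on each $r$ equals $v_r$ in case (B), and is at most $v_r$ in case (M).

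**Step 1: spreading the profile.** We compute $y\in Y$ such that

$$\sum_r w_r\frac{d(y_r,z_r)}{1+V(y_r)}\le3W\qquad\text{for all }z\in Y. \tag{5}$$

The left side is affine in $z$, so linear programming finds a violating vertex $z$ of $Y$ if there is one. Start from $y^*$. While such a $z$ exists, replace $y$ by $y+t(z-y)$, where $t=1/(4N^2)$.

One step changes $V(y_r)$ by

$$t\big(d(y_r,z_r)-2V(y_r)\big)-t^2\|z_r-y_r\|_2^2 .$$

This is at most $tN\le1/4$ in absolute value, because $V$ is 1-Lipschitz for the $\ell_1$ norm. Since $\ln(1+\xi)\ge\xi-\xi^2$ for $|\xi|\le1/2$, the function $\sum_r w_r\ln(1+V(y_r))$ increases by at least

$$t(3W-2W)-t^2NW-t^2N^2W\ge tW/2.$$

This function takes values in $[0,W\ln(1+N)]$. So there are $O(N^2\ln(1+N))$ steps, and all numbers have polynomial length.

**Step 2: choosing the taxes.** For this $y$, minimize $\sum_r\lambda_r+\sum_i\zeta_i$ over real variables $f_r(x),\eta_{ir},\lambda_r,\zeta_i$, subject to

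$$\begin{aligned}
c_r(|S|)&\le D_r(S)f_r(|S|)-U_r(S)f_r(|S|+1)+\sum_{i\in S}\eta_{ir}+\lambda_r&&\text{for all }r\text{ and }S\subseteq[N],\\
\sum_{r\in a_i}\eta_{ir}&\le\zeta_i&&\text{for all }i\text{ and }a_i\in\mathcal A_i.
\end{aligned} \tag{6}$$

In case (M) we also require $f\ge0$. For fixed $r$ and $|S|$, the first constraint is affine in $\mathbf 1_S$. Sorting again gives a separation oracle, so (6) is solvable in polynomial time.

Let $\Lambda$ be the optimal value. Summing the constraints and using (4), the regrets under the perceived costs $f$ satisfy

$$\mathrm{SC}(a)\le\sum_i\mathrm{Reg}_i(a;y_i)+\Lambda\qquad\text{for all }a. \tag{7}$$

**Step 3: bounding $\Lambda$.** The dual of (6) maximizes $\sum_r\mathbb E\,c_r(|S_r|)$ over mixed profiles $z$ and random sets $S_r$ with marginals $z_r$. Each $S_r$ must be $y_r$-balanced in case (B), and $y_r$-sub-balanced in case (M).

The dual is feasible, as independent sampling from $y$ shows, and it is bounded. The balance conditions force $z\in Y$. Apply Lemma 2 to each resource, and apply (5) to both $z$ and $y^*$. This gives

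$$\Lambda\lesssim\kappa(W+3W+3W).$$

In case (B), levy $\tau_r=f_r-\ell_r$. By (7), every CCE costs at most $\Lambda$.

In case (M), levy $\tau_r=Bf_r\ge0$, where $B=N\sum_r\max_{x\le N}\ell_r(x)/W$. The total regret due to the costs $\ell_r$ is at least $-BW$ at every allocation. At a CCE, the expected total regret due to $f$ is therefore at most $W$. By (7), the CCE costs at most $\Lambda+W$.

Anonymous taxes produce a congestion game, so a pure equilibrium exists by Rosenthal's potential argument. ∎

### 3.2 Non-decreasing costs: proof of Theorem 2(b)

The next lemma is proved in Appendix A.3.

**Lemma 3.** *Let $\ell$ be non-decreasing and $v\ge0$. There is a non-decreasing $f:[N+1]\to\mathbb R$ with $f\ge\ell$ on $[N]$ and*
$$xf(x)-vf(x+1)\ge c(x)-2p(v)\qquad(0\le x\le N).$$

For each resource, take $v=v_r$, replace $2p(v)$ by a variable $\lambda_r$, and minimize $\lambda_r$ subject to these linear conditions. Lemmas 3 and 1 give $\lambda_r\le2p_r(v_r)\le2\kappa w_r$.

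Use (4) with $y=y^*$ and $x=|S_r|$. The term of resource $r$ equals

$$xf_r(x)-v_rf_r(x+1)+y_r^*(S_r)\big(f_r(x+1)-f_r(x)\big)\ge c_r(x)-\lambda_r.$$

So under the non-negative taxes $f_r-\ell_r$, every CCE costs at most $2\kappa W$. ∎

### 3.3 Fair taxes: proof of Theorem 2(c)

Average $y^*$ within each class of agents with the same action set. By symmetry and convexity of (2), the result is still optimal. Let agent $i$ perceive on resource $r$ the cost

$$f_{ir}(S)=\int_0^1\partial_iF_r\big(y_r^*+\theta(\mathbf 1_S-y_r^*)\big)\,d\theta .$$

This tax is fair. The integrand is a polynomial in $\theta$ of degree less than $N$, so the tax can be evaluated exactly in polynomial time.

As $F_r$ is multilinear, $f_{ir}(S)$ does not depend on whether $i\in S$. The chain rule then gives

$$\sum_i\mathrm{Reg}_i(a;y_i^*)=\sum_r\sum_i\big(\mathbf 1[i\in S_r]-y^*_{ir}\big)f_{ir}(S_r)=\mathrm{SC}(a)-\sum_rF_r(y_r^*).$$

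By (3), every CCE costs at most $\kappa W$. Multilinearity also shows that the game has the exact potential

$$\sum_r\int_0^1\big[F_r(y_r^*+\theta(\mathbf 1_{S_r}-y_r^*))-F_r(y_r^*)\big]\frac{d\theta}{\theta},$$

so a pure equilibrium exists.

If every $c_r$ is strictly increasing, then $f_{ir}\ge\min_{0\le x<N}(c_r(x+1)-c_r(x))>0$. Multiplying all perceived costs by one large number makes the taxes non-negative and leaves the equilibria unchanged. ∎

## 4. Anonymous taxes do not achieve optimal approximation

### 4.1 The game

Let $h$ be a large integer, and put

$$m=h^6,\qquad b=h^5,\qquad u=b/m=1/h,\qquad n=m-b,\qquad N=n+1.$$

There are $N$ agents and $N$ disjoint *zones*. Each zone has $m$ resources of cost $\ell(x)=\min\{x,2\}$. An action consists of one choice in every zone. In zone $i$, agent $i$ is *big* and chooses any $b$ resources. The other $n$ agents are *small* and choose one resource each.

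Let $M_j$ be the number of resources with load $j$ in a zone. The total load of a zone is $m$, so its cost is $2m-M_1$. In particular $\mathrm{OPT}=Nm$.

The idea is to place the big agent on resources of load two. Anonymous taxes cannot tell it apart from the small agents there. Rotating the role of the big agent stops the planner from compensating for this. Appendix A.4 proves the following lemma.

**Lemma 4.** *For every sufficiently large $h$ there is $\theta\in[1/4,1/3]$ with the following property. Let $\alpha\in[0,\infty]$, let $q$ be a distribution on the resources of a zone, and let $Q$ be a distribution on its $b$-element subsets. Then some distribution on the allocations of the zone, invariant under permutations of the small agents, satisfies*

$$\mathbb E\Big[\alpha\,\mathrm{Reg}_{\rm big}(a;Q)+\sum_{i\text{ small}}\mathrm{Reg}_i(a;q)\Big]=0 \tag{8}$$

*under every anonymous tax, and*

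$$\mathbb E M_1\le\frac me+b\Big[\theta\big(\min\{\alpha,10\}-1\big)-\frac u{100}\Big]. \tag{9}$$

*For $\alpha=\infty$, condition (8) means $\mathbb E\,\mathrm{Reg}_{\rm big}(a;Q)=0$.*

### 4.2 Proof of Theorem 3

Fix an anonymous tax, and let $M^{\rm all}$ count the resources of load one in the whole game. By linear programming duality,

$$\min_{\sigma\text{ a CCE}}\mathbb E_\sigma M^{\rm all}=\max_{\alpha_i\ge0,\ y}\ \min_\sigma\ \mathbb E_\sigma\Big[M^{\rm all}+\sum_i\alpha_i\mathrm{Reg}_i(a;y_i)\Big],$$

where the inner minimum is over all distributions. It suffices to find, for all $(\alpha_i)$ and $y$, a distribution with zero weighted regret and small $\mathbb E M^{\rm all}$. For this purpose we may assume $\sum_i\alpha_i=N$. (If all weights vanish, use the distribution built for $\alpha_i\equiv1$.)

Regrets add over zones. In zone $i$, the mean weight of a small agent is $\bar\alpha_i=(N-\alpha_i)/n$. Let $Q$ be the marginal of $y_i$ in that zone. Let $q$ be the $\alpha$-weighted average of the small agents' marginals, chosen arbitrarily if $\bar\alpha_i=0$.

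Apply Lemma 4 with $\alpha=\alpha_i/\bar\alpha_i$. By permutation invariance, the expected regrets of the small agents are all the same affine function of their deviation. Hence (8) makes the weighted regret in zone $i$ zero.

We have $\min\{\alpha_i/\bar\alpha_i,10\}\le\alpha_i\,n/(n-9)$. This is clear if $\alpha_i\ge10$, and otherwise $\bar\alpha_i\ge(n-9)/n$. Summing (9) over the zones gives, for large $h$,

$$\mathbb E M^{\rm all}\le N\Big[\frac me+b\Big(\frac{3}{n-9}-\frac u{100}\Big)\Big]\le Nm\Big(\frac1e-\frac{u^2}{200}\Big).$$

So some CCE costs at least $(2-1/e+u^2/200)\,\mathrm{OPT}$. Proposition 1(c) completes the proof. ∎

## 5. Discussion and conclusions

The approximation threshold is now determined for every resource cost. Fair taxes attain it, and anonymous taxes attain it up to an absolute constant that must exceed one.

Two questions remain open. First, we have not found the best constant. For non-decreasing costs we know only that it lies in $(1,2]$, and the gap in Theorem 3 is small. Second, Theorem 3 concerns coarse correlated equilibria. We do not know whether anonymous taxes can attain $\kappa$ for non-decreasing costs when only Nash equilibria are counted.

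## Appendix

We use three standard facts.

- **(F1)** If $X$ is a sum of independent Bernoulli variables with mean $v$ and variance $\sigma^2>0$, then $|\Pr(X=x)-\sigma^{-1}\phi((x-v)/\sigma)|\lesssim\sigma^{-2}$ for all integers $x$. Here $\phi$ is the standard normal density. This is Platonov's local limit theorem; see Pitman (1997).
- **(F2)** For integers $k\ge1$, $\Pr(\mathrm{Poi}(k)\ge k)\ge1/2$ (Chen and Rubin 1986).
- **(F3)** The total variation distance between $\mathrm{Bin}(m,q)$ and $\mathrm{Poi}(mq)$ is at most $q$. For $v>0$ and $i\ge1$, the solution of
$$vg(x+1)-xg(x)=\mathbf 1[x=i]-\Pr(\mathrm{Poi}(v)=i),\qquad g(0)=0,$$
satisfies $|g|\le1$ (Barbour et al. 1992, Chapter 1). For $v=0$ we take $g(x)=-\mathbf 1[x=i]/i$.

### A.1 Proofs of Propositions 1 and 2

Throughout, $T$ has marginals $y$, mean size $v$ and cost $w$, and $X$ is the corresponding independent sum.

**Proposition 1(a).** Lemma 1 applied to deterministic sets gives $\kappa_\ell\ge\rho_\ell$.

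Now let $\ell$ be non-decreasing and semi-convex, with $\rho_\ell<\infty$. Then $c$ is convex on $\mathbb N_0$. A Bernoulli variable precedes the Poisson variable of the same mean in convex order, so $F(y)\le p(v)$. Also $p$ is convex, because $p''$ is a Poisson average of second differences of $c$. Hence $F(y)\le p(v)\le\mathbb E\,p(|T|)\le\rho_\ell w$.

**(b).** Take $\ell(x)=1+(M-1)\min\{1,(x-k^3)^+/k^2\}$ and let $k\to\infty$. We have

$$p(x)/c(x)=\mathbb E\,\ell(\mathrm{Poi}(x)+1)/\ell(x).$$

This is at most $1$ for $x\ge2k^3$, and at most $1+Mk^{-2}(1+\sqrt{2k^3})$ otherwise. So $\rho_\ell\le1+o(1)$.

Let $T=[2k^3]$ with probability $2/k$, and $T=[k^3]$ otherwise. Then $w=(1+o(1))k^3$. On the other hand, $X=k^3+\mathrm{Bin}(k^3,2/k)$ exceeds $k^3+k^2$ with probability $1-o(1)$. So $F(y)\ge(M-o(1))k^3$.

**(c).** Here $c(x)=2x-\mathbf 1[x=1]$, and $\rho_\ell\ge p(1)=2-1/e$. Put $H(y)=\Pr(X=1)$, so that $F(y)=2v-H(y)$.

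Suppose $v\le1$. Among the minimizers of $H$ with sum $v$, take one with the most zero coordinates. When $y_i+y_j$ is fixed, $H$ is affine in $y_iy_j$, so the non-zero coordinates are equal. If there are $n$ of them, then $H=v(1-v/n)^{n-1}\ge v/e$. Since $w\ge v$, we get $F(y)\le(2-1/e)w$.

Suppose $v>1$. By coupling, $H(y)\ge H(y/v)-(v-1)\ge1/e-(v-1)$. Therefore

$$F(y)\le3v-1-1/e\le(2-1/e)(2v-1)\le(2-1/e)w.\qquad∎$$

**Proposition 2.** Let $k=M^2$. Put $\ell(k)=M^2$, $\ell(2k)=1$, and $\ell=M$ elsewhere. The game has one resource. There are $k$ agents who must use it, and $k$ agents who may use it or take the empty action. Under non-negative taxes the empty action is strictly dominant. Every equilibrium thus costs $k^2$, while $\mathrm{OPT}=2k$.

We have $F(y)\le Mv+k^2\Pr(X=k)$ and $w\ge v$. It remains to show that $k^2\Pr(X=k)\lesssim Mw$.

- If $|v-k|\ge k/2$, Chebyshev's inequality gives $k^2\Pr(X=k)\le4v$.
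- If $|v-k|<k/2$ and $\Pr(|T|=2k)\le1/8$, then $w\ge M(v-k/4)\ge Mk/4$. So $k^2\le4Mw$.
- Otherwise $2V(y)=\mathbb E\|\mathbf 1_T-y\|_1\ge\mathbb E\big||T|-v\big|\ge k/16$. By (F1), $k^2\Pr(X=k)\lesssim k^2/M\le2Mw$. ∎

### A.2 Proof of Lemma 2

Write $v=\sum_i y_i$, $w=\mathbb E\,c(|T|)$, $d=d(y,z)$, $s=1+V(y)$ and $\kappa=\kappa_\ell$. The fraction in the lemma is at least $1$. If $v=0$ then $S$ is empty, so assume $v>0$.

In case (M), keep each element of $T$ independently with probability $v/\sum_i y_i^*$. This does not raise the cost of $T$. It changes $V(y^*)$ by at most $\sum_i y_i^*-v\le d(y,y^*)$. In both cases we thus have a random set of mean size $v$ and cost at most $w$, whose marginals have $V$-value

$$V_*\le2d(y,y^*).$$

Lemma 1 applies to this set. In particular $p(v)\le\kappa w$.

**The flux.** Let $X=|S|$, $\pi_x=\Pr(X=x)$, $P_x=\Pr(\mathrm{Poi}(v)=x)$ and $k=\lfloor v\rfloor$. Define

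$$U_x=\mathbb E[U;X=x],\qquad D_x=\mathbb E[D;X=x],\qquad J_x=D_{x+1}.$$

Then $J_x\le U_x$, with equality in case (B). Since $d=\mathbb E[U+D]$ and $\mathbb E D\le\mathbb E U\le v$, we have $\sum_xJ_x\le d\le2v$. The definitions also give

$$D_x-U_x=(x-v)\pi_x,\qquad D_x+U_x\ge V(y)\pi_x,\qquad xU_x-vD_x=(v-x)\,\mathbb E[y(S);X=x]. \tag{10}$$

The last identity gives $xJ_x\le vJ_{x-1}$ for $x>v$. In case (B) it also gives $xJ_x\ge vJ_{x-1}$ for $1\le x\le v$. Hence $J_x/P_x$ is non-increasing as $x$ moves away from $k$, and so is $J_x$. In case (M) this holds to the right of $k$.

Until the last step, consider only $x>v$ in case (M), and $x\ne v$ in case (B). Put $x^\circ=x-1$ if $x>v$, and $x^\circ=x$ if $x<v$. Then $J_{x^\circ}=\max\{U_x,D_x\}$, so (10) yields

$$\pi_x\le\frac{J_{x^\circ}}{|x-v|},\qquad\text{and}\qquad\pi_x\le\frac{3J_{x^\circ}}s\quad\text{if }|x-v|\ge1. \tag{11}$$

Fix an absolute constant $L_1\ge8$ so large that (F1) gives point probabilities $\gtrsim1/\sigma$ within distance $2\sigma$ of the mean whenever $\sigma\ge L_1$.

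**The tails.** By monotonicity, $J_{x^\circ}/P_{x^\circ}$ is at most $d$ divided by the Poisson mass of the integers between $k$ and $x^\circ$, both included. If $v\le L_1^2$, this mass is $\gtrsim1$ because $P_k\gtrsim1$. If $v>L_1^2$ and $|x-v|>\sqrt v$, it is $\gtrsim1$ by Stirling's formula. In either situation,

$$J_{x^\circ}\lesssim d\,P_{x^\circ}. \tag{12}$$

For $|x-v|\ge v/2$, combine (12) with the first bound in (11), $d\le2v$, and $vP_{x-1}=xP_x$. This gives $\pi_x\lesssim P_x$.

Suppose $v\le L_1^2$. If $1\le x<3v/2$, then $v>2/3$ and hence $P_x\gtrsim1$. So $\pi_x\lesssim P_x$ for all $x\ge1$, in both cases (B) and (M). Then $\mathbb E\,c(X)\lesssim p(v)\le\kappa w$, and we are done.

From now on let $v>L_1^2$. For $\sqrt v<|x-v|<v/2$, the second bound in (11) and (12) give $\pi_x\lesssim(d/s)P_x$. So the range $|x-v|>\sqrt v$ contributes $\lesssim\kappa w(1+d/s)$ to $\mathbb E\,c(X)$.

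**Intermediate scales.** Let $L_0=\max\{L_1,\sqrt{V_*}\}$, which is less than $\sqrt v$. Lemma 1 with $\sigma=L$, together with (F1), gives

$$\sum_{|x-v|\le2L}c(x)\lesssim L\kappa w\qquad(L_0\le L<\sqrt v). \tag{13}$$

Let $L$ run over the values $L_0,2L_0,4L_0,\dots$ that are below $\sqrt v$. On each side of $v$, at least $L/8$ integers $j$ satisfy $L/4<|j-v|\le L/2$. By monotonicity of $J$ and (11),

$$\pi_x\le\frac{24}{sL}\sum_{L/4<|j-v|\le L/2}J_j\qquad\text{for }L<|x-v|\le2L.$$

The index sets on the right are disjoint for different $L$. By (13), the range $L_0<|x-v|\le\sqrt v$ therefore contributes $\lesssim\kappa w\,d/s$.

**The remaining loads.** In case (M), the loads $x\le v+L_0$ remain. For these, $c(x)\le c(j)$ for each of the at least $L_0/2$ integers $j\in(v+L_0,v+2L_0]$. So (13) gives $c(x)\lesssim\kappa w$.

In case (B), the loads with $|x-v|\le L_0$ remain. Telescoping the first identity in (10) gives $J_x=\mathbb E[X-v;X>x]$. Thus $\operatorname{Var}X=\sum_xJ_x\le d$, and $J_k=\mathbb E(X-v)^+\le\sqrt d$. By (10),

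$$s\pi_x\le1+2J_k\le1+2\sqrt d\qquad\text{for all }x.$$

By (13), these loads contribute

$$\lesssim\kappa w\,\frac{L_0(1+\sqrt d)}s\lesssim\kappa w\,\frac{1+V_*+d}s .$$

Adding the contributions proves the lemma. ∎

### A.3 Proof of Lemma 3

For $v=0$, take $f=\ell$. Let $v>0$. Replacing $\ell(x)$ by $\ell(\min\{x,N\})$ can only lower $p(v)$. The new function is a finite non-negative combination of steps $\mathbf 1[x>k]$ with $k\ge0$. By linearity it suffices to treat one step.

Let $P\sim\mathrm{Poi}(v)$, and write $P_j=\Pr(P=j)$, $G_j=\Pr(P\le j)$ and $q=\Pr(P\ge k)$. For the step, $p(v)=vq$.

If $q\ge1/2$, then $f\equiv1$ works. Otherwise $k\ge1$, and we put

$$f(x)=2q\,G_j/P_j,\qquad j=\min\{x-1,k\}.$$

This is non-decreasing, because $G_j/P_j=\sum_{i=0}^j j!/((j-i)!\,v^i)$. For $0\le x\le k$, direct substitution gives $xf(x)-vf(x+1)=-2qv$, as required.

For $x>k$, the function $f$ is constant. It is at least $2$, since $qG_k\ge q+G_k-1=P_k$. So $f$ dominates the step, and it suffices to check the inequality at $x=k+1$. Using $\mathbb E(k+1-P)^+=(k+1-v)G_k+vP_k$, that inequality reads

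$$2q\,\mathbb E(k+1-P)^+\ge(k+1)P_k.$$

Since $(k+1-x)^+\ge\frac{k+1}k(k-x)^+$ for $x\ge0$, it is enough to show that

$$\psi(v):=2\,\mathbb E(k-P)^+-kP_k/q\ge0.$$

Now $kP_k/q=\mathbb E[P\mid P\ge k]-v$. The conditional mean has derivative $\operatorname{Var}(P\mid P\ge k)/v\ge0$. Therefore $\psi'(v)\le-2(1-q)+1\le0$ as long as $q\le1/2$.

Let $v_0>v$ be the point at which $q=1/2$. There $\mathbb E(k-P)^+=(k-v_0)/2+kP_k$. So $\psi(v)\ge\psi(v_0)=k-v_0$, which is non-negative by (F2). ∎

### A.4 Proof of Lemma 4

**Step 1: the easy cases.** Place $m$ particles independently according to $q$, and let $M_j'$ count the resources of load $j$. By (F3),

$$\Big|\mathbb E M_j'-\sum_r\Pr(\mathrm{Poi}(mq_r)=j)\Big|\le1.$$

Also, for an absolute constant $c_0>0$,

$$ve^{-v}\le1/e-c_0\min\{1,(v-1)^2\}\qquad(v\ge0). \tag{14}$$

Suppose the agents draw independently from $Q$ and $q$. Then each term of (8) has mean zero. Moving one particle changes $M_1$ by at most two, so

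$$\mathbb E M_1\le\mathbb E M_1'+2b\le m/e+1+2b.$$

This proves (9), for any $\theta\in[1/4,1/3]$, if $\alpha>10$ or if $\mathbb E M_1'\le m/e-3b$.

Assume from now on that neither holds. By (14), $\sum_r\min\{1,(mq_r-1)^2\}=O(b)=o(m)$. Hence $\mathbb E M_2'=m/(2e)+o(m)$, and $\mathbb E M_j'\ge m/6$ for $j=1,2$. The Efron–Stein inequality gives $\operatorname{Var}M_j'=O(m)$, so

$$\Pr(M_j'<m/7)=O(1/m). \tag{15}$$

**Step 2: a Markov chain.** Fix $j\in\{1,2\}$. A state consists of $m$ particles placed on resources, a *shadow* position for each particle, and $b$ *marked* particles that lie on distinct resources. One step of the chain is as follows.

- Each particle is selected with probability $1/(m+\alpha)$. The selected particle draws a resource from $q$, and its shadow moves there. If the particle is unmarked, it moves there too.
- With the remaining probability $\alpha/(m+\alpha)$, the marked particles move, one per resource, to a set drawn from $Q$.

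Call the resulting state *good* if $M_j\ge m/8$, and *bad* otherwise. In a good state, finish the step by choosing $b$ resources of load $j$ uniformly at random and transferring the marks to one particle on each. In a bad state, leave the marks unchanged.

Take a stationary distribution. Give the marked particles to the big agent, and assign the others to the small agents by a uniformly random bijection.

Rosenthal's potential depends only on the loads, so transferring marks does not change it. Its expected change in one step is therefore $-1/(m+\alpha)$ times the left side of (8). By stationarity, (8) holds.

**Step 3: bad states are rare.** The shadows evolve autonomously, so in stationarity they are independent with law $q$. Let $Z$ count the particles that are away from their shadows.

A $Q$-move raises $Z$ by at most $b$. Selecting a marked particle raises it by at most one. Selecting an unmarked particle never raises it, and lowers it by one for at least $(Z-b)^+$ of these particles. Stationarity of $\mathbb E Z^2$ gives

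$$\mathbb E\big[(Z-b)^+(2Z-1)\big]\le\alpha(2b\,\mathbb EZ+b^2)+b(2\,\mathbb EZ+1).$$

The left side is at least $\mathbb EZ^2-b\,\mathbb EZ$. As $\alpha\le10$, it follows that $\mathbb EZ^2=O(b^2)$. Since $|M_j-M_j'|\le2Z$, Markov's inequality and (15) give

$$\Pr(\text{bad})=O(u^2).$$

**Step 4: one resource.** Fix a resource $r$. Let $X$ be its load, and let $I$ indicate that it carries a mark. Let $t$ be the probability that a set drawn from $Q$ contains $r$. Put $v=nq_r+\alpha t$, $\xi=\min\{1,|v-1|\}$ and $\beta=\alpha-1$.

The load changes by at most one per step. Multiplied by $m+\alpha$, the probabilities of an increase and of a decrease are

$$v-(X-I)q_r-\alpha tI\qquad\text{and}\qquad X-(X-I)q_r+(\beta-\alpha t)I.$$

In stationarity, the flows between adjacent loads balance. So for every function $g$, with $\Delta g(x)=g(x+1)-g(x)$,

$$\mathbb E[vg(X+1)-Xg(X)]=\mathbb E\big[I\big(\beta g(X)+\alpha t\,\Delta g(X)\big)\big]+q_r\,\mathbb E[(X-I)\Delta g(X)]. \tag{16}$$

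Define

$$A_r=\Pr(I=1,\text{ good}),\qquad\varepsilon_r=\Pr(I=1,\text{ bad})+\min\{1,q_r\mathbb EX\}.$$

The marking rule gives $u\Pr(X=j,\text{ good})\le A_r\le8u$, and $\sum_rA_r=b-O(bu^2)$. By Cauchy–Schwarz, the sum of $\sqrt{q_r\mathbb EX}$ over all resources is at most $\sqrt m=bu^2$. Hence $\sum_r\varepsilon_r=O(bu^2)$.

Insert the functions of (F3) into (16). The last term is $O(q_r\mathbb EX)$. It is also $O(1)$, because all other terms are, so it is $O(\varepsilon_r)$. Writing $g_v$ for the solution with $i=1$, we obtain

$$\Pr(X=1)=ve^{-v}+A_r\big(\beta g_v(j)+\alpha t\,\Delta g_v(j)\big)+O(\varepsilon_r), \tag{17}$$

$$\Pr(X=2)=\frac1{2e}+O(\xi+u+\varepsilon_r). \tag{18}$$

For $x\le3$, the value $g_v(x)$ is bounded, and it is smooth in $v$ near $1$. So $g_v(x)=g_1(x)+O(\xi)$. The recursion in (F3) gives

$$g_1(1)=-\frac1e,\qquad g_1(2)=1-\frac2e,\qquad\Delta g_1(2)=1-\frac3e<-\frac1{10}.$$

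The negative sign of $\Delta g_1(2)$ is the source of the separation.

Replacing $g_v$ by $g_1$ in (17) costs $O(u(|\beta|+t)\xi)$. For $j=2$, equation (18) gives $A_r\ge u/(2e)-O(u\xi+u^2+\varepsilon_r)$, and so

$$A_r\alpha t\,\Delta g_1(2)\le-\frac{\alpha tu}{60}+O(ut\xi+u^2t+\varepsilon_r).$$

For $j=1$, the corresponding term is $O(ut)$. By (14), $ve^{-v}\le1/e-c_0\xi^2$. The terms that are linear in $\xi$ are then absorbed:

$$-c_0\xi^2+O\big(u(|\beta|+t)\xi\big)\le O(u^2\beta^2+u^2t).$$

**Step 5: summing over resources.** The numbers $t$ sum to $b$, and $mu^2=bu$. So for an absolute constant $K_1\ge1$,

$$\frac{\mathbb EM_1-m/e}{b}\le
\begin{cases}
-\beta/e+K_1u, & j=1,\\[2pt]
(1-2/e)\beta-(1+\beta)u/60+K_1u\beta^2+K_1u^2, & j=2.
\end{cases}$$

Put $\eta=1/(240K_1)$ and $\theta=1-2/e-u/60-K_1(1-\eta)u$. For large $h$ we have $\theta\in[1/4,1/3]$.

If $-1\le\beta\le\eta$, use $j=2$. On this interval $\beta^2\le\eta-(1-\eta)\beta$. So the bound is at most

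$$\theta\beta-u/80+K_1u^2\le\theta\beta-u/100.$$

If $\eta<\beta\le9$, use $j=1$. The bound is then at most $-\eta/e+K_1u$, which is below $\theta\beta-u/100$ for large $h$. This proves (9). ∎
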